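\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ddiv}{div}

\title[Long time limit of constrained Mean Field Games]{An elementary approach to the long time limit of first-order Mean Field Games with state constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cannarsa, Cheng, Mendico and Wang on the long time limit of first-order mean field games with state constraints. Equilibrium trajectories are compared with curves that travel to the support of the ergodic measure and stop there. No weak KAM theory and no regularity of value functions is needed. The argument also removes the assumption on the minima of the mean field Lagrangian, and improves the rate from $T^{-1/(d+2)}$ to $T^{-2/(d+4)}$.

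\noindent\textit{2020 Mathematics Subject Classification: 35B40; 35Q89; 49L25; 49N80.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean Field Games (MFG), which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, model equilibria among a continuum of small agents. If the agents move deterministically and must remain in the closure of a bounded domain $\Omega\subset\R^d$, their value function $u^T$ and distribution $m^T$ formally satisfy
\begin{equation}\label{eq:MFG}
\begin{cases}
-\partial_t u^T+H(x,Du^T)=F(x,m^T(t)) & \text{in } (0,T)\times\Ob,\\
\partial_t m^T-\ddiv\big(m^TD_pH(x,Du^T)\big)=0 & \text{in } (0,T)\times\Ob,\\
m^T(0)=m_0,\quad u^T(T,\cdot)=u^f.
\end{cases}
\end{equation}
Cannarsa and Capuani \cite{CC} defined mild solutions of this problem by means of measures on trajectories, and proved that they exist. The sense in which they solve the equations is described in \cite{CCC}.

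For large $T$ one expects \eqref{eq:MFG} to be governed by the ergodic system
\begin{equation}\label{eq:erg}
\begin{cases}
H(x,D\bar u)=F(x,\bar m)+\bar\lambda & \text{in } \Ob,\\
\ddiv\big(\bar m\,D_pH(x,D\bar u)\big)=0 & \text{in } \Ob,\\
\bar m(\Ob)=1.
\end{cases}
\end{equation}
Without constraints, this was established in \cite{CLLP} for second order systems, and for first order systems in \cite{Car} on the torus and in \cite{CCMW0} on $\R^d$. The constrained case is the main result of Cannarsa, Cheng, Mendico and Wang \cite[Theorem 5.5]{CCMW}. For a reversible Lagrangian $L$ and a suitably monotone coupling $F$, it states that
\[
\sup_{t\in[0,T]}\Big\|\frac{u^T(t,\cdot)}{T}+\bar\lambda\Big(1-\frac tT\Big)\Big\|_\infty
\quad\text{and}\quad
\frac1T\int_0^T\|F(\cdot,m^T(s))-F(\cdot,\bar m)\|_\infty\,ds
\]
are both $O(T^{-1/(d+2)})$. Their proof uses a representation formula and a uniform Lipschitz bound for $\bar u$, together with the continuity of the critical value. It also needs an assumption, called (A3), that $L(\cdot,0)+F(\cdot,m)$ has minimum zero for every $m$ and has a minimum point depending on $m$ in a Lipschitz way. This serves to bound $u^T(0,\cdot)$ independently of $T$.

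Here we prove both estimates without any of these ingredients, and with the rate $T^{-2/(d+4)}$ (Theorem \ref{thm:main}). Let $g_s=F(\cdot,m^T(s))-F(\cdot,\bar m)$. An agent is always free to go to a point $y\in\spt\bar m$ and wait there. An equilibrium trajectory $\gamma$ does at least as well, and this gives
\begin{equation}\label{eq:idea}
\int_0^T\big(g_s(\gamma(s))-g_s(y)\big)\,ds\le K
\end{equation}
with $K$ independent of $T$. The average of \eqref{eq:idea} over $\gamma$ and $y$ is the energy estimate on which the theorem rests. Neither $u^T$ nor $\bar u$ has to be estimated beforehand.

Several parts of the argument come from earlier work. The route from an energy estimate to the convergence of $F$, and then of $u^T/T$, is due to Cardaliaguet \cite{Car}. His proof already uses only the oscillation of $u^T(0,\cdot)$. It controls this by a uniform Lipschitz estimate, and then applies the Lasry--Lions computation to a mollified system. Integration over equilibrium trajectories and the use of a short connecting curve are taken from \cite{CCMW}; we change the destination of that curve. For control of the acceleration, Cardaliaguet and Mendico \cite{CM} obtain an energy estimate without an ergodic Hamilton-Jacobi equation, by recasting the game in terms of closed measures and linking such measures. Inequality \eqref{eq:idea} can be viewed as a pathwise form of their comparison, which reversibility makes available with none of that apparatus. Finally, we treat \eqref{eq:erg} as a static game, as Bardi and Kouhkouh \cite{BK} do for quadratic Hamiltonians on $\R^d$. Their convergence results concern non-monotone costs whose set of minimum points is independent of $m$.

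Section \ref{sec:pre} fixes the setting. Section \ref{sec:HJ} computes the ergodic constant, and Section \ref{sec:erg} describes the solutions of \eqref{eq:erg}. The convergence theorem is proved in Section \ref{sec:conv}. Appendix \ref{sec:app}, on which that proof does not depend, shows that \eqref{eq:erg} is solvable without using the semiconcavity theory of \cite{CCMW}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Throughout, $\Omega\subset\R^d$ is a bounded connected open set with $C^2$ boundary. The norms $\|\cdot\|_\infty$ and $\|\cdot\|_2$ are those of $L^\infty(\Ob)$ and $L^2(\Ob)$, and matrices carry the operator norm. We write $\PP(X)$ for the Borel probability measures on $X$ and $\spt\mu$ for the support of $\mu$. The space $\PP(\Ob)$ is given the Kantorovich-Rubinstein distance $d_1$, which induces the weak-$*$ topology.

We use two standard properties of such domains.
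\begin{itemize}
\item[\bf(D1)] There is $\kappa\ge1$ such that any two points $x,y$ of $\Omega$ (resp.\ $\Ob$) are joined by a curve in $\Omega$ (resp.\ $\Ob$) of length at most $\kappa|x-y|$.
\item[\bf(D2)] There is $\rho>0$ such that every point of $\Ob$ belongs to a closed ball of radius $\rho$ contained in $\Ob$.
\end{itemize}
The first is the quasiconvexity of bounded Lipschitz domains. The second is the uniform interior ball property of bounded $C^2$ domains.

\subsection{Reversible Lagrangians}
Let $L\in C^2(\R^d\times\R^d)$ satisfy, for some $C_1>0$,
\[
L(x,v)=L(x,-v),\qquad C_1^{-1}I\le D^2_{vv}L(x,v)\le C_1I.
\]
This class contains the reversible strict Tonelli Lagrangians of \cite{CCMW}. Set $H(x,p)=\sup_v\{\langle p,v\rangle-L(x,v)\}$. An even convex function is minimal at the origin, so
\begin{equation}\label{eq:rev}
L(x,v)\ge L(x,0),\qquad H(x,p)\ge H(x,0)=-L(x,0).
\end{equation}

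\subsection{MFG with state constraints}
Let $F:\R^d\times\PP(\Ob)\to\R$ and $u^f:\Ob\to\R$ be continuous, and put
\[
L_m(x,v)=L(x,v)+F(x,m).
\]
Let $\Gamma$ be the space of absolutely continuous curves $[0,T]\to\Ob$ with the uniform distance. It is separable, so each $\eta\in\PP(\Gamma)$ is concentrated on its support. We denote by $m^\eta_s$ the image of $\eta$ under $\gamma\mapsto\gamma(s)$; it depends continuously on $s$. The cost of $\gamma\in\Gamma$ from time $t$ on is
\[
J_t[\gamma]=\int_t^TL_{m^\eta_s}(\gamma(s),\dot\gamma(s))\,ds+u^f(\gamma(T)).
\]

\begin{definition}[Mild solutions, \cite{CC}]
A pair $(u^T,m^T)$ is a mild solution of \eqref{eq:MFG} if there is $\eta\in\PP(\Gamma)$, called an equilibrium, such that $m^\eta_0=m_0$, $m^T(s)=m^\eta_s$ for all $s$, and
\begin{align}
u^T(t,x)&=\inf\{J_t[\gamma]:\gamma\in\Gamma,\ \gamma(t)=x\} &&\text{for } (t,x)\in[0,T]\times\Ob,\label{eq:value}\\
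J_0[\gamma]&=u^T(0,\gamma(0)) &&\text{for } \gamma\in\spt\eta.\label{eq:opt}
\end{align}
\end{definition}

\section{Hamilton-Jacobi equations with state constraints}\label{sec:HJ}

Given $f\in C(\Ob)$ and $c\in\R$, consider
\begin{equation}\label{eq:HJ}
H(x,Du)=f(x)+c.
\end{equation}

\begin{definition}[Constrained viscosity solutions, \cite{Soner}]
A function $u\in C(\Ob)$ is a constrained viscosity solution of \eqref{eq:HJ} if, for every $\varphi\in C^1(\R^d)$,
\begin{itemize}
\item[(a)] $H(x,D\varphi(x))\le f(x)+c$ whenever $u-\varphi$ has a local maximum at $x\in\Omega$;
\item[(b)] $H(x,D\varphi(x))\ge f(x)+c$ whenever $u-\varphi$ has a local minimum, relative to $\Ob$, at $x\in\Ob$.
\end{itemize}
\end{definition}

For the convergence theorem we need only the value of $c$. The formula is classical in the periodic setting \cite{LPV}, and it follows directly from the definition.

\begin{proposition}[The ergodic constant]\label{prop:c}
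If \eqref{eq:HJ} has a constrained viscosity solution $u$, then $c=-\min_{\Ob}\big(L(\cdot,0)+f\big)$.
\end{proposition}

\begin{proof}
Let $\ell=L(\cdot,0)+f+c$. At a minimum point of $u$, condition (b) with $\varphi=0$ and \eqref{eq:rev} give $\ell\le0$. Next fix $x\in\Omega$, and let $x_n$ maximize $u-n|\cdot-x|^2$ over $\Ob$. Since $u$ is bounded, $x_n\to x$. Thus $x_n\in\Omega$ for large $n$, and (a) and \eqref{eq:rev} give $\ell(x_n)\ge0$. By continuity $\ell\ge0$ on $\Ob$. Hence $\min_{\Ob}\ell=0$.
\end{proof}

\section{Ergodic MFG with state constraints}\label{sec:erg}

\subsection{Assumptions}
The following conditions, and their labels, are those of \cite{CCMW}.
\begin{itemize}
\item[\bf(F1)] Each $F(\cdot,m)$ belongs to $C^2_b(\R^d)$, and
\[
\mathcal F:=\sup_{m\in\PP(\Ob)}\sum_{|\alpha|\le2}\sup_{\R^d}|D^\alpha F(\cdot,m)|<\infty.
\]
\item[\bf(F2)] The map $m\mapsto F(x,m)$ is $d_1$-Lipschitz, uniformly in $x$.
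\item[\bf(F3)] For some $C_F>0$ and all $m_1,m_2\in\PP(\Ob)$,
\[
\int_{\Ob}\big(F(\cdot,m_1)-F(\cdot,m_2)\big)\,d(m_1-m_2)\ge C_F\|F(\cdot,m_1)-F(\cdot,m_2)\|_2^2.
\]
\item[\bf(A2)] For every $m\in\PP(\Ob)$, the set
\[
\mathcal M_m=\big\{y\in\Ob: L_m(y,0)=\inf\nolimits_{\R^d}L_m(\cdot,0)\big\}
\]
is nonempty.
\end{itemize}

\subsection{Solutions of the constrained ergodic system}
As in \cite{CCMW}, a Mather measure for $L_m$ is a probability measure which is supported in $\mathcal M_m\times\{0\}$ and invariant under the Euler-Lagrange flow of $L_m$.

\begin{definition}[{Ergodic solutions, \cite[Definition 4.1]{CCMW}}]\label{def:erg}
The set $\mathcal S$ of solutions of \eqref{eq:erg} consists of the triples $(\bar\lambda,\bar u,\bar m)\in\R\times C(\Ob)\times\PP(\Ob)$ such that
\begin{itemize}
\item[(i)] $\bar u$ solves $H(x,D\bar u)=F(x,\bar m)+\bar\lambda$ in the constrained viscosity sense;
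\item[(ii)] $\bar u$ is differentiable, relative to $\Ob$, at $\bar m$-almost every point;
\item[(iii)] $\bar m$ is the first marginal of a Mather measure for $L_{\bar m}$;
\item[(iv)] $\int_{\Ob}\langle D\varphi,D_pH(x,D\bar u)\rangle\,d\bar m=0$ for all $\varphi\in C_c^\infty(\Omega)$.
\end{itemize}
\end{definition}

On $\partial\Omega$, the drift in \cite{CCMW} is written in terms of the tangential and one-sided normal derivatives of $\bar u$. It equals $D_pH(x,D\bar u)$ wherever $\bar u$ is differentiable.

Let $(\bar\lambda,\bar u,\bar m)\in\mathcal S$. By (i) and Proposition \ref{prop:c}, the minimum of $L_{\bar m}(\cdot,0)$ over $\Ob$ is $-\bar\lambda$. By (iii), it is attained at every point of $\spt\bar m$. In view of \eqref{eq:rev},
\begin{equation}\label{eq:static}
L_{\bar m}+\bar\lambda\ge0\ \text{ on }\Ob\times\R^d,\qquad\text{with equality on }\spt\bar m\times\{0\}.
\end{equation}
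This is the only property of ergodic solutions used in Section \ref{sec:conv}.

The next statement is \cite[Theorem 4.4]{CCMW}. It shows that the convergence theorem is not vacuous, and we prove it in Appendix \ref{sec:app} for completeness.

\begin{theorem}[Existence and uniqueness]\label{thm:ex}
Under {\bf(F1)}, {\bf(F2)} and {\bf(A2)}, the set $\mathcal S$ is nonempty. If {\bf(F3)} also holds, then $\bar\lambda$ and $F(\cdot,\bar m)|_{\Ob}$ are the same for all elements of $\mathcal S$.
\end{theorem}

\section{Convergence of mild solutions}\label{sec:conv}

In this section we assume {\bf(F1)}--{\bf(F3)} and $u^f\in C(\Ob)$. Fix $(\bar\lambda,\bar u,\bar m)\in\mathcal S$ and a mild solution $(u^T,m^T)$ with equilibrium $\eta$. Define
\begin{gather*}
g_s(x)=F(x,m^\eta_s)-F(x,\bar m),\\
M=\sup\big\{|L_m(x,v)|: x\in\Ob,\ |v|\le\kappa\diam\Omega,\ m\in\PP(\Ob)\big\},
\end{gather*}
and $K=2M+2\|u^f\|_\infty$. The function $g$ is continuous in $(s,x)$, and $K$ depends only on $L$, $F$, $u^f$ and $\Omega$.

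\begin{lemma}[Energy and value estimates]\label{lem:energy}
We have
\begin{equation}\label{eq:energy}
\int_0^T\!\!\int_{\Ob}g_s\,d(m^\eta_s-\bar m)\,ds\le K
\end{equation}
and, for all $(t,x)\in[0,T]\times\Ob$,
\begin{equation}\label{eq:val}
|u^T(t,x)+\bar\lambda(T-t)|\le K+\int_0^T\|g_s\|_\infty\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:static} we have $L_{m^\eta_s}(x,v)+\bar\lambda\ge g_s(x)$, with equality if $x\in\spt\bar m$ and $v=0$. Therefore every $\gamma\in\Gamma$ satisfies
\begin{equation}\label{eq:lower}
J_t[\gamma]+\bar\lambda(T-t)\ge\int_t^Tg_s(\gamma(s))\,ds-\|u^f\|_\infty.
\end{equation}

Let $x\in\Ob$ and $y\in\spt\bar m$. By {\bf(D1)} there is a curve in $\Ob$ which stays at $x$ until time $t$, moves to $y$ during $[t,t+1]$ with speed at most $\kappa\diam\Omega$, and then stays at $y$. Use its restriction to $[0,T]$ in \eqref{eq:value}; it does not matter whether $t+1\le T$. Its running cost differs from $L_{m^\eta_s}(y,0)=g_s(y)-\bar\lambda$ by at most $2M$ for $s\le t+1$, and not at all afterwards. Hence
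\begin{equation}\label{eq:upper}
u^T(t,x)+\bar\lambda(T-t)\le\int_t^Tg_s(y)\,ds+2M+\|u^f\|_\infty.
\end{equation}
Estimate \eqref{eq:val} follows from \eqref{eq:value}, \eqref{eq:lower} and \eqref{eq:upper}.

Now take $\gamma\in\spt\eta$, $t=0$ and $x=\gamma(0)$. By \eqref{eq:opt}, the left-hand sides of \eqref{eq:lower} and \eqref{eq:upper} coincide. So
\[
\int_0^T\big(g_s(\gamma(s))-g_s(y)\big)\,ds\le K.
\]
Integrating with respect to $\eta(d\gamma)\,\bar m(dy)$ and using Fubini's theorem, we get \eqref{eq:energy}.
\end{proof}

To pass from $L^2$ to $L^\infty$ we use a case of the Gagliardo-Nirenberg inequality \cite{Nir}, which has a short direct proof.

\begin{lemma}[Interpolation]\label{lem:interp}
There is a constant $C_\Omega$, depending only on $\Omega$, such that for all $f\in C^2(\R^d)$ and $0<r\le1$,
\[
\|f\|_\infty\le C_\Omega\big(r^{-d/2}\|f\|_2+r^2\|D^2f\|_\infty\big).
\]
\end{lemma}

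\begin{proof}
Given $x\in\Ob$, let $B\subset\Ob$ be a closed ball of radius $\rho$ containing $x$, as in {\bf(D2)}. For $0<\theta\le1$ and $z\in B$, put $f_\theta(z)=f(x+\theta(z-x))$. Since $B$ is convex, a change of variables gives $\|f_\theta\|_{L^2(B)}\le\theta^{-d/2}\|f\|_2$. By Taylor's formula,
\[
|f(x)-2f_{r/2}(z)+f_r(z)|\le\rho^2r^2\|D^2f\|_\infty\qquad\text{for all } z\in B.
\]
The triangle inequality in $L^2(B)$ now yields
\[
|f(x)|\le(2^{1+d/2}+1)\,|B|^{-1/2}\,r^{-d/2}\|f\|_2+\rho^2r^2\|D^2f\|_\infty.\qedhere
\]
\end{proof}

\begin{theorem}[Convergence of mild solutions]\label{thm:main}
Assume {\bf(F1)}--{\bf(F3)} and $u^f\in C(\Ob)$. There is a constant $C$, depending only on $L$, $F$, $u^f$ and $\Omega$, with the following property. For every $T\ge1$, every $m_0\in\PP(\Ob)$, every mild solution $(u^T,m^T)$ of \eqref{eq:MFG} and every $(\bar\lambda,\bar u,\bar m)\in\mathcal S$,
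\begin{align}
\sup_{t\in[0,T]}\Big\|\frac{u^T(t,\cdot)}{T}+\bar\lambda\Big(1-\frac tT\Big)\Big\|_\infty&\le\frac{C}{T^{\frac{2}{d+4}}},\label{eq:main1}\\
\frac1T\int_0^T\|F(\cdot,m^T(s))-F(\cdot,\bar m)\|_\infty\,ds&\le\frac{C}{T^{\frac{2}{d+4}}}.\label{eq:main2}
\end{align}
Since $\frac2{d+4}>\frac1{d+2}$, both quantities are in particular at most $C\,T^{-1/(d+2)}$.
\end{theorem}

\begin{proof}
By {\bf(F3)} and \eqref{eq:energy}, $\int_0^T\|g_s\|_2^2\,ds\le K/C_F$. By {\bf(F1)}, $\|D^2g_s\|_\infty\le2\mathcal F$. Lemma \ref{lem:interp} and the Cauchy-Schwarz inequality give
\[
\frac1T\int_0^T\|g_s\|_\infty\,ds\le C_\Omega\Big(\sqrt{K/C_F}\;r^{-d/2}\,T^{-1/2}+2\mathcal F\,r^2\Big).
\]
Choose $r=T^{-1/(d+4)}$, so that $r^{-d/2}T^{-1/2}=r^2=T^{-2/(d+4)}$. This proves \eqref{eq:main2}. Dividing \eqref{eq:val} by $T$, we obtain \eqref{eq:main1} with $C=K+C_\Omega\big(\sqrt{K/C_F}+2\mathcal F\big)$.
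\end{proof}

\begin{remark}[Comparison of hypotheses]
Theorem \ref{thm:main} contains \cite[Theorem 5.5]{CCMW}, which assumes in addition {\bf(A2)}, (A3) and that $u^f$ is of class $C^1$. Assumption (A3) is a real restriction, since by \eqref{eq:static} it forces $\bar\lambda=0$. Consider for instance the following data, of a type found in \cite{CCMW0}:
\[
L(x,v)=\tfrac12|v|^2,\qquad F(x,m)=\phi(x)\int_{\Ob}\phi\,dm.
\]
Here $\phi\in C_b^2(\R^d)$ is nonconstant on $\Ob$ and attains there its global minimum, equal to $1$. Then {\bf(F1)}--{\bf(F3)} and {\bf(A2)} hold, with $C_F=\|\phi\|_2^{-2}$. However, $\min_{\Ob}L_m(\cdot,0)=\int\phi\,dm$ depends on $m$, so (A3) fails.
\end{remark}

\begin{remark}[The comparison curve]
The comparison curve in \cite[Lemma 5.3]{CCMW} follows the minimum point $\xi_*(s)$ of $L_{m^\eta_s}(\cdot,0)$ provided by (A3), and its running cost is taken to be zero in \cite[Remark 5.1]{CCMW}. Since $L(x,v)>L(x,0)$ for $v\ne0$, this is exact only while $\xi_*$ is at rest. In general its kinetic energy would have to be estimated as well. The issue does not arise for the curve in Lemma \ref{lem:energy}, which stops moving after one unit of time.
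\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:ex}}\label{sec:app}

We adapt to the constrained problem the argument given in \cite[Sections 2 and 3]{BK} for $H=\frac12|p|^2$. Three known results are used.
\begin{itemize}
\item A set-valued map from a nonempty compact convex subset of a Hausdorff locally convex space to itself, with closed graph and nonempty convex values, has a fixed point \cite{Fan,Gli}.
\item Let $G\in C(\Ob\times\R^d)$ be strictly convex in $p$, and coercive in $p$ uniformly in $x$. Then $G(x,Du)=c$ has a constrained viscosity solution on $\Ob$ for some $c\in\R$ \cite[Section 3]{Mit}.
\item A continuous viscosity subsolution of $|Du|\le\varepsilon$ in an open ball is $\varepsilon$-Lipschitz in that ball \cite[Chapter II]{BCD}.
\end{itemize}

\medskip\noindent\textbf{I. The measure.}
For $m\in\PP(\Ob)$ let
\[
\Psi(m)=\Big\{\mu\in\PP(\Ob):\int_{\Ob}L_m(x,0)\,d\mu=\min_{\Ob}L_m(\cdot,0)\Big\}.
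\]
These sets are nonempty and convex. The graph of $\Psi$ is closed, because $m\mapsto L_m(\cdot,0)$ is continuous into $C(\Ob)$ by {\bf(F2)}. Let $\bar m$ be a fixed point. By {\bf(A2)}, $\spt\bar m\subset\mathcal M_{\bar m}$. For $y\in\mathcal M_{\bar m}$ we have $D_xL_{\bar m}(y,0)=0$, so $(y,0)$ is a rest point of the Euler-Lagrange flow. Thus $\bar m\otimes\delta_0$ is a Mather measure, which gives (iii) of Definition \ref{def:erg}.

\medskip\noindent\textbf{II. The function.}
Take $G=H-F(\cdot,\bar m)$ to obtain $(\bar\lambda,\bar u)$ satisfying (i). Then \eqref{eq:static} holds, as it was derived from (i) and (iii) alone. So $\ell=L_{\bar m}(\cdot,0)+\bar\lambda$ vanishes on $\spt\bar m$. From $L(x,v)\le L(x,0)+\frac{C_1}2|v|^2$ we get $H(x,p)\ge\frac1{2C_1}|p|^2-L(x,0)$. Hence $|D\bar u|^2\le2C_1\ell$ in $\Omega$ in the viscosity sense.

Fix $y\in\spt\bar m$ and $\varepsilon>0$, and let $U$ be an open ball centered at $y$ on which $2C_1\ell\le\varepsilon^2$. Then $\bar u$ is locally $\varepsilon$-Lipschitz in $U\cap\Omega$. If $x,z\in\Omega$ are close enough to $y$, the curve given by {\bf(D1)} stays in $U\cap\Omega$, and so
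\[
|\bar u(x)-\bar u(z)|\le\kappa\varepsilon|x-z|.
\]
By continuity this extends to $x,z\in\Ob$ close to $y$. As $\varepsilon$ is arbitrary, $\bar u$ is differentiable at $y$ relative to $\Ob$, with $D\bar u(y)=0$. This proves (ii). Since $H$ is even in $p$, we have $D_pH(y,0)=0$, and (iv) follows.

\medskip\noindent\textbf{III. Uniqueness.}
Let $(\bar\lambda_i,\bar u_i,\bar m_i)\in\mathcal S$ for $i=1,2$. By \eqref{eq:static},
\[
\int_{\Ob}L_{\bar m_1}(x,0)\,d(\bar m_1-\bar m_2)\le0\le\int_{\Ob}L_{\bar m_2}(x,0)\,d(\bar m_1-\bar m_2).
\]
Subtracting and using {\bf(F3)}, we find $F(\cdot,\bar m_1)=F(\cdot,\bar m_2)$ on $\Ob$. Proposition \ref{prop:c} then gives $\bar\lambda_1=\bar\lambda_2$. \qed

\end{document}
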